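\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\wh}{\widehat}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\around}{\text{\upshape around }}
\newcommand{\across}{\text{\upshape across }}

\title{A short proof of the up-to-constants comparison between Liouville first passage percolation and Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

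\begin{document}
\maketitle

\begin{abstract}
\emph{Liouville first passage percolation (LFPP)} measures the length of a planar path with the weight $e^{\xi h_\ep^*}$, where $h_\ep^*$ is the Gaussian free field smoothed at scale $\ep$. Ding and Gwynne showed that, for every $\xi>0$, re-scaled LFPP and any weak Liouville quantum gravity metric agree up to a constant factor above the scale $\ep^{1-\zeta}$.

We give a short proof of their theorem in its full generality. An inequality for the distance to a ball removes the topological part of the original argument, and a single median replaces its bootstrap over subsets of scales. The near-independence of the field in concentric annuli is derived from the Poincar\'e inequality. Apart from textbook facts, the only input is the tightness of LFPP crossing distances.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Liouville first passage percolation}

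Fix $\xi>0$ and let $h$ be a whole-plane Gaussian free field (GFF). We write $h_r(u)$ for its average on the circle of radius $r$ about $u$, and choose the additive constant so that $h_1(0)=0$. Thus $h$ is the centered Gaussian generalized function with covariance kernel
\[
\log\frac{\max\{|z|,1\}\max\{|w|,1\}}{|z-w|}.
\]
This kernel defines a continuous form on Schwartz space, so $h$ is a.s.\ a tempered distribution by the Bochner--Minlos theorem. For all $u\in\C$ and $r>0$, the field $h(u+r\,\cdot)-h_r(u)$ has the law of $h$.

Let $g_\ep(z)=(\pi\ep^2)^{-1}e^{-|z|^2/\ep^2}$ be the heat kernel at time $\ep^2/2$, and put $h_\ep^*=h*g_\ep$. \emph{Liouville first passage percolation} (LFPP) is the metric
\begin{equation}\label{eqn-lfpp}
D_h^\ep(z,w)=\inf_{P:z\to w}\int_P e^{\xi h_\ep^*(x)}\,|dx|,
\end{equation}
with $P$ ranging over piecewise $C^1$ paths. It is normalized by $\fa_\ep$, the median of the least LFPP length of a path in $[0,1]^2$ between the two vertical sides.

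Tightness of $\fa_\ep^{-1}D_h^\ep$ is due to Ding, Dub\'edat, Dunlap and Falconet~\cite{DDDF} for $\xi<\xi_{\mathrm{crit}}\approx0.41$, and to Ding and Gwynne~\cite{DGtight} for all $\xi$. The limit is unique~\cite{GMunique,DGunique}, and is called the \emph{Liouville quantum gravity} (LQG) metric. Convergence does not control the ratio of the two metrics for points whose separation tends to zero with $\ep$. Such control is the main result of Ding and Gwynne in~\cite{DG}, and our goal is to simplify its proof.

The results of~\cite{DG} are used in the uniqueness proof of~\cite{DGunique}, and they are the starting point of Devlin's proof of almost sure convergence~\cite{Devlin}. These later works therefore do not give independent proofs, and the argument of~\cite{DG} is the only earlier one that we know. We use no convergence or uniqueness theorem.

\subsection{Weak LQG metrics}

Our metrics on $\C$ may take the value $\infty$, and are lower semicontinuous on $\C\times\C$. A \emph{path} is a continuous map from a compact interval to $\C$.\footnote{For bounded paths of finite $d$-length, Euclidean continuity and $d$-continuity are equivalent, so the choice is immaterial below. Indeed, if $P$ is $d$-continuous, lower semicontinuity forces each Euclidean limit point of $P(s)$, as $s\to t$, to be $P(t)$. If $P$ is Euclidean continuous with length function $\ell$, it gives $d(P(t),P(s))\le\ell(s)-\ell(t+)\to0$ as $s\downarrow t$, and likewise as $s\uparrow t$.}

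\begin{defn}
Let $d$ be a metric on $\C$. The length $\len(P;d)$ of a path is the supremum of $\sum_k d(P(t_{k-1}),P(t_k))$ over partitions of its time interval. For $X,Y,V\subset\C$ and a Euclidean annulus $A$, we use the following infima of $d$-lengths.
\begin{itemize}
\item $d(X,Y;V)$ is the infimum over paths in $V$ from $X$ to $Y$. When $X$ and $Y$ are points, this is the \emph{internal metric} on $V$.
\item $d(\across A)$ is the infimum over paths in $\overline A$ joining the two boundary circles.
\item $d(\around A)$ is the infimum over paths in $A$ separating the two boundary circles.
\end{itemize}
\end{defn}

The next definition is the one used in~\cite{DG}, where it is adapted from~\cite{DFGPS,Pfeffer}. Every subsequential limit of LFPP satisfies it~\cite{Pfeffer}.

\begin{defn}[Weak LQG metric]
A \emph{weak LQG metric} with parameter $\xi$ is a measurable map $h\mapsto D_h$ from distributions to lower semicontinuous metrics on $\C$ which obeys the axioms below. In the first four, $h$ may be any whole-plane GFF plus a random continuous function.
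\begin{enumerate}[I.]
\item \textbf{Length space.} A.s., each $D_h$-distance is the infimum of the $D_h$-lengths of curves between the two points.
\item \textbf{Locality.} For each deterministic open $V$, the field $h|_V$ a.s.\ determines $D_h(\cdot,\cdot;V)$.
\item \textbf{Weyl scaling.} A.s., for all continuous $f:\C\to\mathbb R$, the distance $D_{h+f}(z,w)$ is the infimum of $\int e^{\xi f(P(t))}\,dt$ over curves from $z$ to $w$ parametrized by $D_h$-length.
\item \textbf{Translation invariance.} For each $u\in\C$, a.s.\ $D_{h(\cdot+u)}=D_h(\cdot+u,\cdot+u)$.
\item \textbf{Tightness across scales.} There are positive numbers $\{\fc_r\}_{r>0}$ such that, for the whole-plane GFF and each Euclidean annulus $A$, the families
\[
\big\{\fc_r^{-1}e^{-\xi h_r(0)}D_h(\across rA)\big\}_{r>0},\qquad
\big\{\fc_r^{-1}e^{-\xi h_r(0)}D_h(\around rA)\big\}_{r>0}
\]
are tight in $(0,\infty)$.
\end{enumerate}
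\end{defn}

We divide all the $\fc_r$ by $\fc_1$, so that $\fc_1=1$, and assume nothing else about them. In~\cite{DG}, ``across'' means the distance between the boundary circles. That distance is at most our infimum and we need only lower bounds for it, so Axiom~V may be read either way.

\subsection{Main result}

Let $D_h$ be a weak LQG metric with parameter $\xi$, and write $B_r(X)$ for the open Euclidean $r$-neighborhood of a point or set $X$. We prove~\cite[Theorem 1.8]{DG} in the following form, in which one event serves for all domains inside a given ball.

\begin{thm}\label{thm-main}
Let $\zeta\in(0,1)$. There is a constant $C_0$, depending only on $\zeta$ and the law of $D_h$, with the following property. For each $R>0$, with probability tending to $1$ as $\ep\to0$, every open set $U\subset B_R(0)$ and all $z,w\in U$ satisfy
\begin{align}
\fa_\ep^{-1}D_h^\ep\big(B_{\ep^{1-\zeta}}(z),B_{\ep^{1-\zeta}}(w);B_{\ep^{1-\zeta}}(U)\big)&\le C_0\,D_h(z,w;U),\label{eqn-main1}\\
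D_h\big(B_{\ep^{1-\zeta}}(z),B_{\ep^{1-\zeta}}(w);B_{\ep^{1-\zeta}}(U)\big)&\le C_0\,\fa_\ep^{-1}D_h^\ep(z,w;U).\label{eqn-main2}
\end{align}
\end{thm}

As in~\cite{DG}, the metric enters $C_0$ through $\xi$ and the tightness bounds of Axiom~V. Ding and Gwynne deduce from this theorem that $\fc_r$ is comparable to a power of $r$, that $\fa_\ep$ is a power of $\ep$ up to polylogarithmic factors, and that weak LQG metrics are bi-Lipschitz equivalent~\cite[Section 3.5]{DG}. We do not repeat those deductions.

We keep the underlying strategy of~\cite{DG}. One compares the two metrics by means of paths around small annuli, a method of Gwynne and Miller~\cite[Section 4]{GMlocal}, and then controls the unknown scaling factors by a test at unit scale. The simplifications are as follows.
\begin{enumerate}
\item \emph{Joining paths.} In~\cite[Lemma 3.4]{DG}, one extracts a minimal cover by Jordan domains and proves that the union of their boundaries is connected. We track only the distance to the starting ball. It obeys the one-step inequality~\eqref{eqn-step}, whether or not successive paths intersect.
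\item \emph{Choosing scales.} In~\cite[Lemmas 3.2, 3.5 and Proposition 3.6]{DG}, a comparison is proved for arbitrary large sets of scales. It is applied to two exceptional sets and then to the remaining scales. We make one comparison, on one event, involving one unknown number: a median.
\item \emph{Independence.} The proof in~\cite{DG} imports~\cite[Lemma 3.1]{GMlocal}, which rests on the Radon--Nikodym and harmonic function estimates of Miller and Qian~\cite[Section 4]{MQ}. We prove a product bound directly from the Poincar\'e inequality and It\^o's formula.
\item \emph{Localization.} The circle average estimates of~\cite[Lemmas 2.2 and 2.3]{DG} are not needed. It is enough that $h$ is a tempered distribution.
\end{enumerate}

\section{Preliminaries}

\subsection{Notational conventions and LFPP crossings}

We write $\A_{a,b}(u)=\{x:a<|x-u|<b\}$. From now on $\zeta\in(0,1)$ is fixed, $\ep$ is small, and
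\[
\delta=\ep^{1-\zeta},\qquad \eta=\ep^{1-\zeta/2},\qquad\text{so that}\quad \ep\ll\eta\ll\delta\ll1.
\]

For an open set $V$, let $H(V)$ be the space of random variables $(h,\phi)$ with $\phi\in C_c^\infty(V)$ and $\int\phi=0$. Let $\mathcal F(V)$ be the completed $\sigma$-algebra they generate. It describes $h|_V$ modulo additive constant. If $\partial B_r(u)\subset V$, then $(h-h_r(u))|_V$ is $\mathcal F(V)$-measurable, because $h_r(u)$ is a limit of pairings with test functions of integral one supported in $V$.

The one result about LFPP that we quote is the tightness of crossing distances~\cite[Proposition 4.1]{DGtight}. We need the following case, which is also an input of~\cite{DG}.

\begin{prop}[\cite{DGtight}]\label{prop-tight}
For each $q>0$ there is $K=K(q,\xi)$ such that, for all small enough $\ep$, with probability at least $1-q$,
\[
D_h^\ep(\around\A_{2,3}(0))<K\fa_\ep\qquad\text{and}\qquad D_h^\ep(\across\A_{1,2}(0))\ge K^{-1}\fa_\ep .
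\]
\end{prop}

\subsection{A product bound for concentric annuli}

\begin{lem}\label{lem-product}
There is a universal constant $M\ge1$ with the following property. If $u\in\C$, the radii $r_1,\dots,r_N>0$ satisfy $r_{k+1}\le r_k/16$, and $F_k\in\mathcal F(\A_{r_k/2,4r_k}(u))$, then
\[
\PP\Big[\bigcap_{k=1}^N F_k\Big]\le\prod_{k=1}^N\PP[F_k]^{1/M}.
\]
\end{lem}

The bound is in the spirit of the checkerboard estimate of Guerra, Rosen and Simon~\cite{GRS}. Step~2 below is a known Gaussian form of the Brascamp--Lieb inequality; see~\cite[Theorem 1(i)]{CDP}. We include a proof by the martingale method that Neveu~\cite{Neveu} used for hypercontractivity.

\begin{proof}
\emph{Step 1: variances.} Put $H_k=H(\A_{r_k/2,4r_k}(u))$. We claim that
\begin{equation}\label{eqn-var}
\Var\Big(\sum_kX_k\Big)\le M\sum_k\Var(X_k),\qquad X_k=(h,\phi_k)\in H_k.
\end{equation}
Write $\|f\|_V^2=\frac1{2\pi}\int_V|\nabla f|^2$. For a test function $\phi$ of integral zero, the standard deviation of $(h,\phi)$ is the dual Dirichlet norm $\sup\{\int f\phi:f\in C_c^\infty(\C),\ \|f\|_\C\le1\}$.

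Fix $\chi\in C_c^\infty(\A_{1/3,5}(0))$ equal to $1$ on $\A_{1/2,4}(0)$. The annuli $A_k=\A_{r_k/3,5r_k}(u)$ are disjoint. Given $f$ as in the supremum, let $\bar f_k$ be its mean on $A_k$ and set $f_k=\chi((\cdot-u)/r_k)\,(f-\bar f_k)$. The Poincar\'e inequality on $\A_{1/3,5}(0)$ and scaling give $\|f_k\|_\C^2\le M\|f\|_{A_k}^2$ with $M$ universal. Since $\int\phi_k=0$,
\[
\int f\sum_k\phi_k=\sum_k\int f_k\phi_k\le\sqrt M\sum_k\|f\|_{A_k}\Var(X_k)^{1/2}\le\Big(M\sum_k\Var(X_k)\Big)^{1/2}.
\]
Taking the supremum over $f$ proves~\eqref{eqn-var}.

\emph{Step 2: events.} By approximating the events $F_k$, we may replace each $H_k$ by a finite-dimensional subspace. Identify their span isometrically with $\mathbb R^n$, and realize each of its elements $X$ as $\langle X,W_1\rangle$ for a standard Brownian motion $W$ in $\mathbb R^n$. For $c>0$, let $m_k(t)=c+\PP[F_k\mid W|_{[0,t]}]$. The event $F_k$ depends only on the projection of $W$ onto $H_k$, so martingale representation gives $dm_k=m_k\langle v_k,dW\rangle$ with $v_k(t)\in H_k$. By It\^o's formula and~\eqref{eqn-var}, the bounded process $Y=\prod_km_k^{1/M}$ has drift
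\[
\frac{Y}{2M^2}\Big(\Big|\sum_kv_k\Big|^2-M\sum_k|v_k|^2\Big)\le0 .
\]
Hence $\PP[\bigcap_kF_k]\le\mathbb E[Y(1)]\le Y(0)=\prod_k(c+\PP[F_k])^{1/M}$. Let $c\to0$.
\end{proof}

\subsection{A localized version of LFPP}

To use Lemma~\ref{lem-product} we truncate the heat kernel, as is done in~\cite{DFGPS,DG}. Fix a smooth $\psi:\C\to[0,1]$ which is supported in $B_{1/4}(0)$ and equals $1$ on $B_{1/8}(0)$. Set
\[
\psi_\ep=\psi(\cdot/\eta),\qquad Z_\ep=\int\psi_\ep g_\ep,\qquad \wh h_\ep=Z_\ep^{-1}\,h*(\psi_\ep g_\ep).
\]
The function $\wh h_\ep$ is smooth, and its value at $x$ depends only on $h|_{B_{\eta/4}(x)}$. Adding a constant to $h$ adds the same constant to $\wh h_\ep$. Define $\wh D_h^\ep$ by~\eqref{eqn-lfpp} with $\wh h_\ep$ in place of $h_\ep^*$. Both metrics are Riemannian, so the length of a path is the corresponding line integral, or $\infty$ if the path is not rectifiable.

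\begin{lem}\label{lem-local}
Let $R>0$. Almost surely, for all small enough $\ep$, the $D_h^\ep$-length and the $\wh D_h^\ep$-length of every path in $B_R(0)$ are within a factor of $2$ of each other.
\end{lem}

\begin{proof}
We have $h_\ep^*-\wh h_\ep=h*\kappa_\ep$, where
\[
\kappa_\ep=Z_\ep^{-1}\big[(1-\psi_\ep)g_\ep-(1-Z_\ep)g_\ep\big].
\]
On the support of $1-\psi_\ep$ we have $|x|/\ep\ge\ep^{-\zeta/2}/8$. So each Schwartz seminorm of $(1-\psi_\ep)g_\ep$ decays faster than any power of $\ep$, and so does its integral $1-Z_\ep$. Each Schwartz seminorm of $g_\ep$ grows at most like a power of $1/\ep$. Thus $\kappa_\ep(x-\cdot)\to0$ in Schwartz space, uniformly over $x\in B_R(0)$. As $h$ is tempered, $h*\kappa_\ep\to0$ uniformly on $B_R(0)$.
\end{proof}

\section{Proofs}

\subsection{Outline of the proof}

We treat the two metrics symmetrically. Suppressing $\ep$ from the notation, put
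\[
d_1=D_h,\quad s_1(r)=\fc_r,\qquad\qquad d_2=\fa_\ep^{-1}\wh D_h^\ep,\quad s_2(r)=\frac{r\fa_{\ep/r}}{\fa_\ep}.
\]
Note that $s_1(1)=s_2(1)=1$. At scale $r$ near $u$, the typical size of a $d_i$-distance is $s_i(r)e^{\xi h_r(u)}$. In Section~\ref{sec-event} we show that, around every point of a fine grid, both metrics have their typical size at a strict majority of scales. Section~\ref{sec-paths} contains a deterministic lemma which passes from annuli to paths.

We conclude in Section~\ref{sec-conclude}. A strict majority must include a scale on each side of the median $\lambda$ of the ratios $s_2/s_1$. Hence $d_2$ is comparable to $\lambda d_1$. Both metrics are of order one at unit scale, so $\lambda$ is of order one too.

\subsection{Good annuli for LFPP and LQG distances}\label{sec-event}

For $K>1$, $u\in\C$ and $r\in[\eta,1]$, let $E_r(u)$ be the event that, for both $i=1$ and $i=2$,
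\begin{equation}\label{eqn-event}
\begin{aligned}
d_i(\around\A_{2r,3r}(u))&<K\,s_i(r)e^{\xi h_r(u)},\\
d_i(\across\A_{r,2r}(u))&\ge K^{-1}s_i(r)e^{\xi h_r(u)}.
\end{aligned}
\end{equation}
This event and the scaling argument in the next lemma come from~\cite[Section 3.2]{DG}.

\begin{lem}\label{lem-event}
We have $E_r(u)\in\mathcal F(\A_{r/2,4r}(u))$. For each $q>0$ there is $K$, depending only on $q$ and the law of $D_h$, such that for all small enough $\ep$,
\[
\PP[E_r(u)]\ge1-q\qquad\text{for all }u\in\C\text{ and }r\in[\eta,1].
\]
\end{lem}

\begin{proof}
By Axioms~I and~III and the definition of $\wh h_\ep$, the metric $e^{-\xi h_r(u)}d_i$ is the metric $d_i$ built from the field $h-h_r(u)$. The paths in~\eqref{eqn-event} lie in $\overline{\A_{r,3r}(u)}$, whose $\eta/4$-neighborhood is contained in $V=\A_{r/2,4r}(u)$. Their lengths in this metric are therefore determined by $(h-h_r(u))|_V$; for $i=1$ this is Axiom~II. This proves the first claim. By Axiom~IV and the translation invariance of the GFF, it also shows that $\PP[E_r(u)]$ does not depend on $u$.

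Take $u=0$. For large $K$, the bounds with $i=1$ fail with probability at most $q/3$, by Axiom~V. For $i=2$, Lemma~\ref{lem-local} in $B_3(0)$ lets us replace $\wh D_h^\ep$ by $D_h^\ep$. For small $\ep$ this costs a factor of $2$ in $K$ and an event of probability at most $q/3$.

The field $h^r=h(r\,\cdot)-h_r(0)$ has the law of $h$, and $h_\ep^*(rx)=(h^r)^*_{\ep/r}(x)+h_r(0)$. So every path $P$ satisfies
\[
\fa_\ep^{-1}\len(rP;D_h^\ep)=s_2(r)e^{\xi h_r(0)}\cdot\fa_{\ep/r}^{-1}\len\big(P;D_{h^r}^{\ep/r}\big).
\]
Since $\ep/r\le\ep^{\zeta/2}$, Proposition~\ref{prop-tight} with $q/3$ completes the proof.
\end{proof}

Fix $q=q(\zeta)\in(0,1/10)$ so small that $2q^{1/(2M)}\le16^{-6/\zeta}$, and fix the corresponding $K$ from Lemma~\ref{lem-event}. We use the radii
\[
r_k=16^{-k}\delta\in[\eta,\delta/16],\qquad 1\le k\le N:=\Big\lfloor\frac\zeta2\log_{16}\ep^{-1}\Big\rfloor .
\]

\begin{lem}\label{lem-majority}
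Fix $R>0$. Let $G$ be the event that, for each $u\in\eta\mathbb Z^2\cap B_{R+1}(0)$, more than half of the events $E_{r_1}(u),\dots,E_{r_N}(u)$ occur. Then $\PP[G]=1-O(\ep)$ as $\ep\to0$.
\end{lem}

\begin{proof}
Fix $u$. By Lemmas~\ref{lem-product} and~\ref{lem-event}, any given collection of at least $N/2$ of these events all fail with probability at most $q^{N/(2M)}$. There are at most $2^N$ collections, and
\[
2^Nq^{N/(2M)}\le16^{-6N/\zeta}\le16^{6/\zeta}\ep^3 .
\]
Now sum over the $O(\ep^{-2})$ values of $u$.
\end{proof}

\subsection{Comparing distances using small annuli}\label{sec-paths}

\begin{lem}\label{lem-path}
Let $d,d'$ be metrics on $\C$, let $L>0$, and let $P:[0,1]\to\C$ be a path from $z$ to $w$. Suppose that each point of $P$ lies in some ball $B_r(u)$ with $r\in[\eta,\delta/4]$ and
\[
d'(\around\A_{2r,3r}(u))<L\,d(\across\A_{r,2r}(u)).
\]
Then $d'(B_\delta(z),B_\delta(w);B_\delta(P))\le L\len(P;d)$.
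\end{lem}

\begin{proof}
Let $f(y)=d'(B_\delta(z),y;B_\delta(P))$. For each point $x$ of $P$, choose a ball $B_r(u)\ni x$ as in the hypothesis. Choose also a path $\pi_x$ around $\A_{2r,3r}(u)$ with $\len(\pi_x;d')<L\,d(\across\A_{r,2r}(u))$. Then $\pi_x\subset B_{4r}(x)\subset B_\delta(P)$, and we claim that
\begin{equation}\label{eqn-step}
f(y)\le f(x)+\len(\pi_x;d')\qquad\text{for all }y\in\pi_x .
\end{equation}
To see this, let $\Gamma$ be any path in $B_\delta(P)$ from $B_\delta(z)$ to $x$. The path-connected set $B_\delta(z)\cup\Gamma$ contains $x\in B_r(u)$, and it is too large to fit in $B_{3r}(u)$. So it meets $\pi_x$. If $\Gamma$ meets $\pi_x$, follow $\Gamma$ until it does, and then follow $\pi_x$ to $y$. Otherwise $B_\delta(z)$ meets $\pi_x$, and a part of $\pi_x$ already joins $B_\delta(z)$ to $y$. This proves~\eqref{eqn-step}.

Put $t_0=0$. Given $t_k$, let $t_{k+1}$ be the first later time at which $P$ hits $\pi_{P(t_k)}$, and stop if there is no such time. Between $t_k$ and $t_{k+1}$, the path crosses the annulus $\A_{r,2r}(u)$ chosen for $P(t_k)$. Thus~\eqref{eqn-step} gives
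\[
f(P(t_{k+1}))\le f(P(t_k))+L\len(P|_{[t_k,t_{k+1}]};d).
\]
Also $|P(t_{k+1})-P(t_k)|\ge\eta$, so by uniform continuity the sequence stops at some $t_m$. Since $f(z)=0$, summing gives $f(P(t_m))\le L\len(P;d)$. After time $t_m$ the path avoids $\pi_{P(t_m)}$, so it stays in the corresponding ball $B_{3r}(u)$. Hence $|P(t_m)-w|<4r\le\delta$, that is, $P(t_m)\in B_\delta(w)$.
\end{proof}

\subsection{Up-to-constants comparison via the median ratio}\label{sec-conclude}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may assume that $R\ge3$ and $\delta<1/2$. Let $\lambda$ be a median of the $N$ deterministic numbers $s_2(r_k)/s_1(r_k)$, and put $\lambda_1=1$ and $\lambda_2=\lambda$. Throughout, $(i,j)$ is either $(1,2)$ or $(2,1)$. In both cases, at least half of the indices $k$ satisfy
\begin{equation}\label{eqn-median}
s_j(r_k)/s_i(r_k)\le\lambda_j/\lambda_i .
\end{equation}

\emph{Step 1: comparison up to $\lambda$.} Suppose that the event $G$ of Lemma~\ref{lem-majority} occurs. Each $x\in B_R(0)$ lies in $B_\eta(u)$ for some $u\in\eta\mathbb Z^2\cap B_{R+1}(0)$. More than half of the events $E_{r_k}(u)$ occur, so one of them occurs for an index satisfying~\eqref{eqn-median}. For this index, $x\in B_{r_k}(u)$ and~\eqref{eqn-event} gives
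\[
d_j(\around\A_{2r_k,3r_k}(u))<K^2\frac{\lambda_j}{\lambda_i}\,d_i(\across\A_{r_k,2r_k}(u)).
\]
By Lemma~\ref{lem-path}, on $G$ every path $P\subset B_R(0)$, with endpoints $z$ and $w$, satisfies
\begin{equation}\label{eqn-compare}
d_j\big(B_\delta(z),B_\delta(w);B_\delta(P)\big)\le K^2\frac{\lambda_j}{\lambda_i}\len(P;d_i).
\end{equation}

\emph{Step 2: bounding $\lambda$.} The variable $h_1(5/2)$ is centered Gaussian. So the event
\[
G\cap E_1(0)\cap E_1(5/2)\cap\{h_1(5/2)\ge0\}
\]
has probability at least $1/2-2q-O(\ep)$, which is positive for small $\ep$. On this event, some path around $\A_{2,3}(0)$ has $d_i$-length less than $K$. It contains a subpath $P$ from a point $z$ of the real interval $(2,3)$ to a point $w$ of $(-3,-2)$. Every path from $B_\delta(z)$ to $B_\delta(w)$ crosses $\A_{1,2}(5/2)$, and so has $d_j$-length at least $K^{-1}$. Now~\eqref{eqn-compare} gives $K^{-1}\le K^3\lambda_j/\lambda_i$. This inequality is deterministic and holds for both choices of $(i,j)$. Hence $K^{-4}\le\lambda\le K^4$.

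\emph{Step 3: conclusion.} On $G$, the bound~\eqref{eqn-compare} therefore holds with the constant $K^6$. By Lemma~\ref{lem-local} in $B_{R+1}(0)$, with probability tending to $1$ it holds with the constant $2K^6$ when $d_2$ is replaced by $\fa_\ep^{-1}D_h^\ep$. If $P\subset U$ then $B_\delta(P)\subset B_\delta(U)$. Taking the infimum over paths $P$ in $U$ from $z$ to $w$ gives~\eqref{eqn-main1} and~\eqref{eqn-main2} with $C_0=2K^6$, which does not depend on $R$ or $U$.
\end{proof}

\end{document}
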